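\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,fullpage}
\def\C{\mathbb C}\def\R{\mathbb R}\def\M{\mathcal M}\def\NN{\mathcal N}\def\eps{\varepsilon}
\def\bG{\mathbf G}
\DeclareMathOperator{\real}{Re}\DeclareMathOperator{\imag}{Im}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}
\title{Ultradifferentiable CR Mappings of Positive Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
It is proven that a smooth CR mapping between strictly pseudoconvex hypersurfaces of Gevrey order $s>1$ in $\C^N$ and $\C^{N'}$, $N<N'\leq 2N-2$, is of Gevrey order $2s-1$ at every point. No nondegeneracy of the mapping is assumed, and the order $2s-1$ is optimal. For $N'\geq 2N$ the mapping may lie outside any prescribed Denjoy-Carleman class. The results hold for all strongly regular weight sequences and follow from a regularity theorem for degenerate CR mappings of arbitrary codimension.
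\end{abstract}
\maketitle

\section{Introduction}
This article deals with the question of how much of the regularity of two CR manifolds is passed on to a CR mapping between them. For strictly pseudoconvex hypersurfaces of the same dimension the smooth theory goes back to Fefferman \cite{Fe} and Nirenberg-Webster-Yang \cite{NWY}. When the target has larger dimension, most results are of one of two kinds. The first kind gives regularity on a dense open subset, see Forstneri\v c \cite{Fo} and Mir \cite{Mir} in the analytic category and Berhanu-Xiao \cite{BX} and Lamel-Mir \cite{LM} in the smooth category. The second kind gives regularity at a prescribed point, provided that the mapping is finitely nondegenerate there \cite{La2,BX}. An important exception is the theorem of Pinchuk-Sukhov \cite{PS}: a smooth CR mapping between real-analytic strictly pseudoconvex hypersurfaces in $\C^N$ and $\C^{N'}$ is real-analytic everywhere if $N'<2N$.

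Between the analytic and the smooth functions lie the Denjoy-Carleman classes. Given a weight sequence $\M=(m_k)_k$, a smooth function is of class $\{\M\}$ if on compact sets
\[
|\partial^\alpha f|\leq C^{|\alpha|+1}|\alpha|!\,m_{|\alpha|}.
\]
The choice $m_k=k!^{s-1}$ gives the Gevrey class of order $s$. F\"urd\"os \cite{Fu} showed that a finitely nondegenerate CR mapping between generic submanifolds of class $\{\M\}$ which extends to a wedge is again of class $\{\M\}$. It is natural to ask what happens at the points where the mapping degenerates, and in particular whether the theorem of Pinchuk-Sukhov has an ultradifferentiable counterpart. We are not aware of any earlier result on this problem.

It turns out that the mapping does not inherit the class of the manifolds, but that in low codimension the loss can be determined exactly. We write $\M^2=(m_k^2)_k$. Strongly regular weight sequences, which include the Gevrey sequences, are defined in section \ref{sec:DC}.

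\begin{Thm}\label{Main}
Let $\M$ be a strongly regular weight sequence and let $M\subseteq\C^N$, $M'\subseteq\C^{N'}$ be strictly pseudoconvex hypersurfaces of class $\{\M\}$, where $N<N'\leq 2N-2$. Then every smooth CR mapping $H:M\to M'$ is of class $\{\M^2\}$ on all of $M$. In particular, if $M$ and $M'$ are of Gevrey order $s>1$, then $H$ is of Gevrey order $2s-1$.
\end{Thm}

The conclusion cannot be improved, and some restriction on $N'$ is necessary. As usual, $\M\preccurlyeq\NN=(n_k)_k$ means that $m_k\leq C^kn_k$.

\begin{Thm}\label{Sharp}
Let $S\subseteq\C^N$, $N\geq2$, be the unit sphere. In each of the following cases there are a compact strictly convex hypersurface $M'\subseteq\C^{N'}$ of class $\{\M\}$ and a smooth CR embedding $H:S\to M'$ with the stated property.
\begin{enumerate}
\item If $N'>N$ and $\M$ is strongly regular: $H$ is of class $\{\NN\}$, for a regular weight sequence $\NN$, only if $\M^2\preccurlyeq\NN$.
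\item If $N'\geq2N$, $\M$ is regular and non-quasianalytic, and $\NN$ is any given regular weight sequence: $H$ is not of class $\{\NN\}$.
\end{enumerate}
\end{Thm}

The source of the loss is easily described. The function $\langle Z,p\rangle^d$ oscillates on $S$ with frequency $d$, whereas its modulus varies only on the scale $d^{-1/2}$, and the target can be built so that it sees only the modulus.

Theorem \ref{Main} is a special case of a result with no restriction on the dimensions. The degeneracy space of $H$ at a point, which is trivial exactly when $H$ is finitely nondegenerate there, is defined at the beginning of section \ref{sec:CR}.

\begin{Thm}\label{General}
Let $\M$ be strongly regular, $M\subseteq\C^N$ a real hypersurface and $M'\subseteq\C^{N'}$ a generic submanifold, both of class $\{\M\}$. Let $H:M\to M'$ be a smooth CR mapping with degeneracy space $K$ at $p_0\in M$. Suppose that
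\begin{enumerate}
\item the Levi form of $M$ at $p_0$ has more than $\dim K$ nonzero eigenvalues of the same sign, and
\item some scalar Levi form of $M'$ at $H(p_0)$ is positive definite on $K$.
\end{enumerate}
Then $H$ is of class $\{\M^2\}$ near $p_0$.
\end{Thm}

Our method does not decide whether Theorem \ref{Main} holds for $N'=2N-1$, and it does not apply to quasianalytic classes.

The proof estimates the Taylor series of $H$ along the formal Segre varieties of $M$, uniformly in the base point. If these series grew too fast, they would do so in $\dim K+1$ mutually orthogonal directions. The mapping equation then yields $\dim K+1$ almost orthogonal unit vectors close to $K$, which is impossible. Counting orthogonal directions is the idea behind the rigidity results of Faran \cite{Fa} and Huang \cite{Hu}, see also Gao-Ng \cite{GN}. Here it has to be carried out at arbitrarily high degree, with constants independent of the degree, and on curved manifolds. For this we use the $q$-Borel transform (cf.\ Ramis \cite{Ra}) and the $W^{2,\eps}$ estimate of Lin \cite{Lin}. That complex tangential and normal derivatives obey different Gevrey estimates is familiar from Chaumat-Chollet \cite{CC}, and a loss of the form $m_k\mapsto m_k^d$ also occurs in the division theorem of Thilliez \cite{Th1}.

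The paper is organized as follows. Sections \ref{sec:DC} and \ref{sec:sub} collect what we need on weight sequences and on subharmonic functions. The main estimate is proven in section \ref{sec:formal}. In section \ref{sec:CR} we pass from the Segre varieties to the normal direction and prove Theorems \ref{General} and \ref{Main}. The last section contains the examples of Theorem \ref{Sharp}.

\section{Strongly regular Denjoy-Carleman classes}\label{sec:DC}
Throughout the paper $C$ and $c$ are positive constants whose value may change from line to line.

\begin{Def}
A sequence $\M=(m_k)_k$ of positive numbers is a \emph{regular} weight sequence if $m_0=m_1=1$ and the quotients $\mu_k=m_k/m_{k-1}$ increase to infinity and satisfy $\mu_k\leq C^k$. It is \emph{strongly regular} if moreover there are $\gamma>0$ and $\theta\geq1$ with
\begin{equation}\label{SR}
C^{-1}(k/j)^\gamma\leq\mu_k/\mu_j\leq C(k/j)^\theta,\qquad 1\leq j\leq k.
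\end{equation}
\end{Def}

Regular classes are closed under composition and the implicit function theorem holds in them, so manifolds of class $\{\M\}$ are well defined, see \cite{Fu}. Condition \eqref{SR} is a form of the strong regularity studied in \cite{Th2}; we use it only as stated.

\begin{Ex}
The Gevrey sequence $m_k=k!^{s-1}$, $s>1$, has $\mu_k=k^{s-1}$ and is strongly regular. Its square defines the Gevrey class of order $2s-1$. In general $\M^2$ is strongly regular if $\M$ is.
\end{Ex}

From now until the end of section \ref{sec:CR} the sequence $\M$ is strongly regular. Writing $m_k=\mu_2\cdots\mu_k$ we obtain from \eqref{SR}
\begin{equation}\label{basic}
m_j\leq\mu_k^{j-1}\ \ (1\leq j\leq k),\qquad \mu_k^k\leq C^km_k,\qquad m_{j+k}\leq C^{j+k}m_jm_k,\qquad C^{-k}k!^\gamma\leq m_k\leq C^kk!^\theta.
\end{equation}
Since $\mu_i\leq C\mu_ke^{(i-1)/k}$ for all $i$ and $k$, we also have
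\begin{equation}\label{Gauss}
m_p\leq(C\mu_k)^{p-1}e^{p(p-1)/2k},\qquad p,k\geq1.
\end{equation}

A family of formal power series is called \emph{$\M$-bounded} if there is one constant $B$ such that all coefficients of degree $j$ are bounded by $B^{j+1}m_j$. Thus a smooth function is of class $\{\M\}$ iff its Taylor series are locally $\M$-bounded. The following fact is standard.

\begin{Lem}\label{bounded}
$\M$-boundedness is preserved by sums, products, first derivatives and composition with series without constant term. It is also preserved by taking reciprocals of series whose constant terms are bounded away from zero, and by solving equations $\Phi(x,y(x))=0$, $y(0)=0$, for which $\Phi_y(0)^{-1}$ is bounded.
\end{Lem}
\begin{proof}
For derivatives use $m_{j+1}\leq C^jm_j$. In the other cases the terms of degree $k$ of the result depend only on the $k$-jets of the data. By \eqref{basic} the $k$-jet of $\mu_k\bigl(\Phi(\cdot/\mu_k)-\Phi(0)\bigr)$ has coefficients bounded by $B^{j+1}$. The corresponding statements for bounded holomorphic functions therefore give the bound $C^{k+1}\mu_k^{k-1}$ for the coefficients of degree $k$, and $\mu_k^k\leq C^km_k$.
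\end{proof}

\section{Subharmonic functions and touching paraboloids}\label{sec:sub}
We write $B_r$ for the ball of radius $r$ about $0\in\R^d$. The next statement is the $W^{2,\eps}$ estimate of Lin \cite{Lin} for the Laplacian, in the form of \cite[Proposition 3.1]{ASS}.

\begin{Thm}\label{LinThm}
For $\eps>0$ there is $\Lambda=\Lambda(d,\eps)$ with the following property. If $u$ is continuous and subharmonic on $B_1$ and $|u|\leq1$, then for all $x\in B_{1/2}$ outside a set of measure $\eps$ there is $\xi\in\R^d$ such that $u(y)\leq u(x)+\xi\cdot(y-x)+\Lambda|y-x|^2$ for all $y\in B_1$.
\end{Thm}

\begin{Lem}\label{contact}
For $\eps>0$ there is $\Lambda=\Lambda(d,\eps)$ with the following property. Let $v\leq1$ be subharmonic on $B_4$, with $e^v$ continuous and $v(0)\geq-1$. Then there are a set $E\subseteq B_1$ with $|B_1\setminus E|\leq\eps$ and a $\Lambda$-Lipschitz map $\xi:\R^d\to\R^d$, $|\xi|\leq\Lambda$, such that
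\[
v(x)\geq-\Lambda,\qquad v(y)\leq v(x)+\xi(x)\cdot(y-x)+\Lambda|y-x|^2\qquad(x\in E,\ y\in B_3).
\]
\end{Lem}
\begin{proof}
The mean of $1-v$ over $B_1$ is at most $2$, so $v>-\Lambda_0$ on $B_1$ outside a set of measure $\eps/2$ if $\Lambda_0$ is large. Apply Theorem \ref{LinThm}, rescaled to $B_3$, to $u=\max(v,-\Lambda_0)$. We obtain $E$ and paraboloids $P_x\geq u$ of a fixed opening with $P_x(x)=u(x)=v(x)$ for $x\in E$.

By the sub-mean value inequality, the mean of $P_x-u\geq0$ over the ball of radius $r\leq2$ about $x$ is at most $Cr^2$. Taking $r=1$ shows that the slopes $\xi(x)$ are bounded. If $x,x'\in E$ and $r=|x-x'|\leq1$, then the modulus of the affine function $P_x-P_{x'}$ has mean at most $Cr^2$ over the ball of radius $r$ about $x$. Hence its gradient is $O(r)$ and $|\xi(x)-\xi(x')|\leq Cr$. Finally extend $\xi$ as a bounded Lipschitz map.
\end{proof}

By a \emph{gauge} we mean a continuous function $R\not\equiv0$ on $\C^\nu$ such that $R(\lambda a)=|\lambda|R(a)$ for $\lambda\in\C$ and $\log R$ is plurisubharmonic.

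\begin{Cor}\label{frame}
There is $L=L(\nu)$ such that for every gauge $R$ there is an orthonormal basis $e_1,\dots,e_\nu$ of $\C^\nu$ with
\[
\max_{|a|=1}R(a)\leq e^LR(e_i),\qquad R(y)\leq R(e_i)e^{L|y-e_i|}\qquad(y\in\C^\nu,\ 1\leq i\leq\nu).
\]
\end{Cor}
\begin{proof}
Normalize $R$ so that its maximum on the unit sphere is $R(e)=1$, and apply Lemma \ref{contact} to $\frac13\log R(e+3\,\cdot\,)$. For all $x$ with $1\leq|x|\leq2$, outside a set of arbitrarily small measure, we get $R(x)\geq c$ and $R(y)\leq R(x)e^{C|y-x|}$ for $|y|\leq8$. By homogeneity, and since $R(y)\leq|y|$, the vector $x/|x|$ satisfies both required inequalities. So the unit vectors which fail them can be given normalized measure less than $1/\nu$. A random orthonormal basis then avoids these vectors with positive probability.
\end{proof}

\section{Formal mappings between Segre varieties}\label{sec:formal}
If $F(a)$ is a formal power series, $F_j$ denotes its homogeneous part of degree $j$. A series in $(a,\bar b)$ is written $X(a,b)$, and $X_{jl}$ is its part of bidegree $(j,l)$. The symbol $\sum'$ means summation over $p,q\geq1$ with $p+q\geq3$.

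\begin{Def}\label{system}
A \emph{system with bound $B\geq 1$} consists of a subspace $K\subseteq\C^{N'}$ with $\dim K<\nu$ and formal power series $F(a)$, $A(a,b)$, $\psi(a,b)$, $\psi'(x,y)$, $\Xi(a,x)$ in $a,b\in\C^\nu$ and $x,y\in\C^{N'}$, with the following properties.
\begin{enumerate}
\item $\psi=\langle a,b\rangle+\sum'\psi_{pq}$ and $\psi'=h(x,y)+\sum'\psi'_{pq}$, where $h$ is a Hermitian form with $h(x,x)\geq|x|^2/B$ on $K$.
\item $F$ and $\Xi$ are $\C^{N'}$-valued, $F(0)=0$, $|F_1(a)|\leq B|a|$, and $\Xi$ has no terms of degree less than $2$.
\item The coefficients of degree $j$ of $\psi$, $\psi'$ and $\Xi$ are bounded by $B^{j+1}m_j$.
\item If $\pi$ is the orthogonal projection onto $K^\perp$, then
\begin{equation}\label{eqs}
\psi'(F(a),F(b))=A(a,b)\psi(a,b),\qquad \pi(F-F_1)=\Xi(a,F).
\end{equation}
\end{enumerate}
\end{Def}

No growth condition is imposed on $F$ or $A$. The aim of this section is the following result.

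\begin{Thm}\label{formal}
There is a constant $C$, depending only on $\nu,N',B$ and $\M$, such that $|F_j(a)|\leq C^jm_j|a|^j$ for every system with bound $B$ and all $j$.
\end{Thm}

Put $W_p=p!^\theta$ and $w_p=\min(m_p,W_p)$. We may replace $F$, $\Xi$ by $t^{-1}F(t\,\cdot)$, $t^{-1}\Xi(t\,\cdot)$, the series $\psi$, $\psi'$ by $t^{-2}\psi(t\,\cdot)$, $t^{-2}\psi'(t\,\cdot)$, and $A$ by $A(t\,\cdot)$. This does not change $h$ or $F_1$. By \eqref{basic} we can therefore assume, for any given $\kappa\in(0,1]$, that
\begin{equation}\label{norm}
[\psi_{pq}],\,[\psi'_{pq}]\leq\kappa^{p+q-2}w_pw_q\quad(p+q\geq3),\qquad[\Xi_p]\leq\kappa^{p-1}w_p,
\end{equation}
where $[\,\cdot\,]$ is the sum of the moduli of the coefficients. The hypothesis $\dim K<\nu$ enters only through the next observation.

\begin{Lem}\label{count}
There is $\eps_1=\eps_1(\nu,N',B)>0$ such that no unit vectors $v_1,\dots,v_\nu$ satisfy $|\pi v_i|\leq\eps_1$ for all $i$ and $|h(v_i,v_{i'})|\leq\eps_1$ for all $i<i'$.
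\end{Lem}
\begin{proof}
For small $\eps_1$ the $h$-Gram matrix of the vectors $v_i-\pi v_i\in K$ would be diagonally dominant, so these $\nu$ vectors would be linearly independent.
\end{proof}

We first prove a rough bound. It gives up enough powers of the degree to treat $\psi$ as a perturbation of $\langle a,b\rangle$, one bidegree at a time.

\begin{Prop}\label{rough}
If $\kappa$ is small enough, depending on $\nu,N',B,\theta$, then $|F_j(a)|\leq(Be^L)^jW_j|a|^j$ for all $j$.
\end{Prop}
\begin{proof}
In this proof the constants do not depend on $\kappa$ or $k$. Fix $k$ and consider the gauge
\[
R(a)=\max\Bigl(|a|,\ \max_{1\leq j\leq k}\bigl(|F_j(a)|/W_j\bigr)^{1/j}\Bigr).
\]
From $\sum_{0<l<j}l!(j-l)!\leq4(j-1)!$ one gets by induction that $\sum j_1!\cdots j_p!\leq4^{p-1}(j-p+1)!$, the sum being over $j_1+\dots+j_p=j$ with $j_i\geq1$. As $p!(j-p+1)!\leq j!$ and $\theta\geq1$, it follows that $W_p\sum W_{j_1}\cdots W_{j_p}\leq4^{\theta(p-1)}W_j$. Hence, with $X=\psi'(F(a),F(b))$, we have for $j,l\leq k$
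\begin{equation}\label{roughNL}
\begin{aligned}
|X_{jl}(a,b)-h(F_j(a),F_l(b))|&\leq C\kappa W_jW_lR(a)^jR(b)^l,\\
|\pi F_j(a)|&\leq C\kappa W_jR(a)^j\qquad(j\geq2).
\end{aligned}
\end{equation}

Choose $e_1,\dots,e_\nu$ by Corollary \ref{frame}. We claim that for $i\neq i'$ and $j,l\leq k$
\begin{equation}\label{roughOrth}
|X_{jl}(e_i,e_{i'})|\leq C\kappa W_jW_lR(e_i)^jR(e_{i'})^l.
\end{equation}
Put $\omega(a)=|a|R(e_i)\exp\bigl(L\min_{|\lambda|=1}\bigl|a/|a|-\lambda e_i\bigr|\bigr)$ and define $\omega'$ in the same way with $e_{i'}$. Then $|a|\leq R(a)\leq\omega(a)$, and $\log\omega$ is Lipschitz on $\{|a|\geq1/2\}$ with a constant depending only on $L$. Write $\Omega_{jl}=W_jW_l\,\omega(a)^j\omega'(b)^l$, and let $\Theta$ be the least constant such that
\[
|a||b||A_{j-1,l-1}(a,b)|\leq\Theta\min(j,l)\,\Omega_{jl},\qquad 1\leq j,l\leq k.
\]
Since $W_pW_{j-p+1}\leq(p/j)W_j$ for $2\leq p\leq j$, we obtain
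\begin{equation}\label{roughRec}
|X_{jl}-\langle a,b\rangle A_{j-1,l-1}|=\Bigl|\sum\nolimits'\psi_{pq}A_{j-p,l-q}\Bigr|\leq\Theta\,\Omega_{jl}\sum\nolimits'pq\,\kappa^{p+q-2}\leq C\kappa\Theta\,\Omega_{jl}.
\end{equation}
By \eqref{roughNL} this gives $|\langle a,b\rangle A_{j-1,l-1}|\leq C(1+\kappa\Theta)\Omega_{jl}$.

To divide by $\langle a,b\rangle$, let $a,b$ be unit vectors and, say, $j\leq l$. On one of the circles $|\zeta|=1/(8j)$, $|\zeta|=3/(8j)$ we have $|\langle a+\zeta b,b\rangle|\geq1/(8j)$, and on both $\omega(a+\zeta b)^j\leq C\omega(a)^j$. The maximum principle in $\zeta$ yields $\Theta\leq C(1+\kappa\Theta)$. So $\Theta\leq C$ for small $\kappa$, and \eqref{roughRec} at $(e_i,e_{i'})$ is \eqref{roughOrth}.

Suppose that $R(e_i)>B$ for all $i$. Then $|F_{j_i}(e_i)|=W_{j_i}R(e_i)^{j_i}$ for some $j_i\geq2$. By \eqref{roughNL} and \eqref{roughOrth} the vectors $F_{j_i}(e_i)/|F_{j_i}(e_i)|$ contradict Lemma \ref{count} when $\kappa$ is small. Hence $R(e_i)\leq B$ for some $i$, and $R(a)\leq Be^L|a|$. Since $k$ was arbitrary, the proposition follows.
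\end{proof}

For the sharp bound the higher order terms of $\psi$ can no longer be absorbed in this way. We group neighbouring degrees by a transform, and replace the orthonormal basis by points which satisfy a corrected orthogonality relation.

\begin{proof}[Proof of Theorem \ref{formal}]
Fix $\kappa$ as in Proposition \ref{rough}.

\medskip\noindent\emph{Step 1. Choice of a degree.}
Put $b_j=\max_{|a|=1}|F_j(a)|^{1/j}\leq Cj^\theta$ and $\beta_j=b_j/\mu_j$. By \eqref{basic} it suffices to bound the $\beta_j$. Suppose that there is a sequence of systems such that the $n$-th one has $\beta_j\geq n$ for some $j$. Let $k_1$ be the first such $j$, and let $k$ maximize $\beta_jj^{-\theta}$ over $j\geq k_1$; note that $\beta_jj^{-\theta}\leq C/\mu_j\to0$. Then $\beta_j\leq\beta_k\max(1,j/k)^\theta$ for all $j$. Along the sequence $\beta_k\to\infty$ and hence $k\to\infty$. All limits and symbols $o(\cdot)$ below refer to this sequence, and we discard finitely many of its terms whenever necessary.

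Let $\varrho=1/b_k$ and $G(a)=F(\varrho a)$. With $\tilde\mu_j=\mu_j\max(1,j/k)^\theta$ we have
\begin{equation}\label{peak}
\varrho\mu_k\to0,\qquad\max_{|a|=1}|G_k(a)|=1,\qquad|G_j(a)|\leq(\tilde\mu_j/\mu_k)^j|a|^j,\qquad\tilde\mu_j/\mu_k\leq C\varphi(j/k),
\end{equation}
where $\varphi(x)=x^\gamma$ for $x\leq1$ and $\varphi(x)=x^{2\theta}$ for $x\geq1$. Put $\bG=(\varrho a,G)$, $\hat\psi=\varrho^{-2}\psi(\varrho\,\cdot)$ and $\hat A=\varrho^2A(\varrho\,\cdot)$. Then
\[
X:=\psi'(G(a),G(b))=\hat A\hat\psi,\qquad\pi(G-G_1)=\Xi(\bG).
\]

\medskip\noindent\emph{Step 2. The transform.}
Define
\[
TP(y)=\sum_je^{-2j^2/k}P_j(y),\qquad TX(y,y')=\sum_{j,l}e^{-2(j^2+l^2)/k}X_{jl}(y,y'),\qquad\|P\|_r=\sum_je^{-j^2/k}\max_{|a|\leq r}|P_j(a)|.
\]
Expanding the squares shows that
\begin{equation}\label{shift}
T(PQ)(y)=\sum_le^{-2l^2/k}P_l(y)\,TQ(e^{-4l/k}y),
\end{equation}
and that a product of $q$ series without constant terms has norm at most $e^{-q(q-1)/k}$ times the product of their norms.

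If $|\alpha|=p\leq j$, then $(\bG^\alpha)_j$ is a sum of at most $2^j$ products. Since $m_p\leq\tilde\mu_j^{\,p}$ and $\tilde\mu_i^{\,i}\leq C^i\tilde\mu_j^{\,i-1}$ for $i\leq j$, we get $m_p|(\bG^\alpha)_j(a)|\leq(C\varphi(j/k)|a|)^j$. Hence the transforms of $\bG^\alpha$, $\Xi(\bG)$ and $X$ converge absolutely everywhere and may be rearranged freely. Moreover, for each $r$,
\begin{equation}\label{crudeX}
\sum_{j,l}e^{-(j^2+l^2)/k}|X_{jl}(a,b)|\leq e^{C_rk},\qquad|a|,|b|\leq r.
\end{equation}

\medskip\noindent\emph{Step 3. Touching points.}
Let $R(y)=\sup_j\bigl(e^{-j^2/k}|G_j(y)|\bigr)^{1/j}$. The $j$-th term is at most $C\varphi(j/k)e^{-j/k}|y|$. So $R$ is a gauge, and its maximum on the unit sphere lies between $e^{-1}$ and $C$. Choose $e_1,\dots,e_\nu$ by Corollary \ref{frame}. As $R(e_i)\geq e^{-L-1}$, the supremum defining $R(e_i)$ is attained at a degree $j_i$ with $c\leq j_i/k\leq C$. Put $t_i=2j_i/k$.

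We introduce two small parameters $\eps$ and $\tau$, with $\eps k<j_i$ for all $i$. They are fixed in Step 4, and \emph{the constants of the present step do not depend on them}. Write $\bG=v+u$, where $v$ consists of the terms of degree at most $\eps k$. Then $u$ is a tail of $G$, and we put $U=Tu$. Completing the square gives
\[
|U(y)|\leq C\sqrt k\,e^{kt^2/4}\qquad\text{if }R(y)\leq e^t.
\]
On the circle $\{\lambda e_i:R(\lambda e_i)=e^{t_i}\}$ the term of degree $j_i$ of $U$ has modulus $e^{kt_i^2/4}$. By Cauchy's inequality there is a point $\lambda_ie_i$ on this circle with $|U(\lambda_ie_i)|\geq e^{kt_i^2/4}$. Note that $c\leq|\lambda_i|\leq C$. Let
\[
D_i(r)=\{\lambda_i(e_i+\tau\zeta):|\zeta|<r\}.
\]
On $D_i(4)$ we have $R\leq e^{t_i+4L\tau}$, and therefore
\begin{equation}\label{upperU}
|U(\lambda y)|\leq e^{k(t_i^2/4+C\tau)},\qquad y\in D_i(4),\ |\lambda|\leq1.
\end{equation}

Apply Lemma \ref{contact} to $(C\tau)^{-1}\bigl(k^{-1}\log|U|-t_i^2/4\bigr)$ as a function of $\zeta$. For the measure of the exceptional set we take a number $\eps_0=\eps_0(\nu)$, to be specified in Step 6. We obtain sets $E_i\subseteq D_i(1)$ and maps $\xi_i:\C^\nu\to\C^\nu$, bounded by $C$ and with Lipschitz constant $C/\tau$, such that for $x\in E_i$ and $y\in D_i(3)$
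\begin{equation}\label{parab}
\begin{gathered}
|U(y)|\leq w_x(y):=|U(x)|\exp\bigl(k\real\bigl(\xi_i(x)\cdot(y-x)\bigr)+Ck|y-x|^2/\tau\bigr),\\
w_x(y)\geq e^{k(t_i^2/4-C\tau)}.
\end{gathered}
\end{equation}
Furthermore
\begin{equation}\label{shiftU}
|U(e^{-4l/k}y)|\leq e^{C_0l}w_x(y),\qquad x\in E_i,\ y\in D_i(2),\ l\geq0.
\end{equation}
Indeed, if $e^{-4l/k}y\in D_i(3)$, this holds because $\log w_x$ is $Ck$-Lipschitz on $D_i(3)$. Otherwise $l\geq c\tau k$, and it follows from \eqref{upperU} and the lower bound for $w_x$.

\medskip\noindent\emph{Step 4. The nonlinear terms.}
Fix $r_1$, independent of $\eps$ and $\tau\leq1$, with $e^{C_0}|y|\leq r_1$ on all $D_i(2)$. By \eqref{peak} and \eqref{SR},
\[
\mu_k\|v\|_{r_1}\leq C\varrho\mu_k+C\sum_{2\leq l\leq\eps k}l^\theta\bigl(Cr_1(l/k)^\gamma\bigr)^{l-1}.
\]
Fix $\eps$ so that $Cr_1\eps^\gamma\leq1/2$. Then $\mu_k\|v\|_{r_1}\to0$ by dominated convergence. Next fix $\tau$ so small that the terms $C\tau$ in this step and in Step 3 are less than $\eps^2/4$, that $w_x\geq1$ in \eqref{parab}, and that $\tau$ is less than a constant depending on $\nu$ which is needed in Step 6. We claim that, uniformly for $x\in E_i$ and $y\in D_i(2)$,
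\begin{equation}\label{NL}
\sum_{p\geq2}m_p\max_{|\alpha|=p}|T(\bG^\alpha)(y)|=o(w_x(y)).
\end{equation}

Let $V_q$ be the largest $\|\cdot\|_{r_1}$-norm of a product of $q$ components of $v$. By \eqref{Gauss},
\[
m_qV_q\leq m_{q+1}V_q\leq e\,(C\mu_k\|v\|_{r_1})^q.
\]
So $\sum_{q\geq1}C^qm_{q+1}V_q\to0$ for every fixed $C$. Expand $\bG^\alpha$ into $2^p$ products, each with $q$ factors from $v$ and $r=p-q$ factors from $u$. The products with $r=0$ contribute $o(1)$ to \eqref{NL}. By \eqref{shift} and \eqref{shiftU}, the transform of a product with $r=1$ is at most $V_qw_x(y)$, so these contribute $o(w_x(y))$.

Let $r\geq2$ and $t=t_i+4L\tau$, so that $|u_j(y)|\leq e^{tj+j^2/k}$. If $n_1,\dots,n_r>\eps k$ have sum $J$, then
\[
\sum n_s^2\leq J^2-r(r-1)\eps^2k^2,\qquad tJ-J^2/k\leq kt^2/4+C-J/k.
\]
Since $\sum_{n\geq1}e^{-n/k}\leq k$, the transform of such a product is at most $CV_qk^re^{-r(r-1)\eps^2k}e^{kt^2/4}$. Using $m_p\leq C^pm_qr^{\theta r}$ and summing over $q\geq0$ and $r\geq2$, we get the bound $Ce^{-\eps^2k}e^{k(t_i^2/4+C\tau)}=o(w_x(y))$. This proves \eqref{NL}.

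We have $TG=U+o(1)$. So \eqref{norm} and \eqref{NL} give, for $x\in E_i$, $x'\in E_{i'}$, $y\in D_i(2)$ and $y'\in D_{i'}(2)$,
\begin{equation}\label{linear}
TX(y,y')=h(U(y),U(y'))+o\bigl(w_x(y)w_{x'}(y')\bigr),\qquad\pi U(y)=o(w_x(y)).
\end{equation}

\medskip\noindent\emph{Step 5. The orthogonality relation.}
From now on the constants may depend on $\eps$ and $\tau$. We regard functions of $(y,y')$ as holomorphic functions of $Y=(y,\overline{y'})$. Put $\ell(Y)=\langle y,y'\rangle$ and
\[
\mathcal A=\sum_{j,l\geq1}e^{-2(j^2+l^2)/k}\hat A_{j-1,l-1},\qquad c_{pq}=e^{-2(p^2+q^2-2)/k}\hat\psi_{pq},\qquad S_{pq}Y=\bigl(e^{-4(p-1)/k}y,\,e^{-4(q-1)/k}\overline{y'}\bigr).
\]
By \eqref{norm} and \eqref{Gauss},
\begin{equation}\label{psihat}
|\hat\psi_{pq}(a,b)|\leq(C\varrho\mu_k)^{p+q-2}e^{((p-1)^2+(q-1)^2)/k}|a|^p|b|^q.
\end{equation}
Hence $\sum'C^{p+q}|c_{pq}|\to0$ uniformly on bounded sets, for every fixed $C$.

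We need a crude bound for $\mathcal A$. Let $|a|,|b|\leq r$ and $|\langle a,b\rangle|\geq1$. Multiply
\[
\langle a,b\rangle\hat A_{j-1,l-1}=X_{jl}-\sum\nolimits'\hat\psi_{pq}\hat A_{j-p,l-q}
\]
by $e^{-(j^2+l^2)/k}$ and use $j^2\geq(j-p+1)^2+(p-1)^2$. By \eqref{crudeX} and \eqref{psihat}, the sum $\Sigma_J=\sum_{j,l\leq J}e^{-(j^2+l^2)/k}|\hat A_{j-1,l-1}(a,b)|$ satisfies $\Sigma_J\leq e^{C_rk}+\Sigma_J/2$. Every bounded set lies in a polydisc on whose distinguished boundary $|\langle a,b\rangle|\geq1$; it suffices to make the radii of $a_1$ and $b_1$ large. By the maximum principle, $|\mathcal A|\leq e^{Ck}$ on any fixed bounded set. The identity $X=\hat A\hat\psi$ now becomes
\begin{equation}\label{transformed}
TX=\ell\mathcal A+\sum\nolimits'c_{pq}\,\mathcal A\circ S_{pq}.
\end{equation}

For $x\in D_i(1)$ and $x'\in D_{i'}(1)$ put $Y_0=(x,\overline{x'})$ and
\[
\sigma(Y)=\xi_i(x)\cdot y+\overline{\xi_{i'}(x')\cdot y'},\qquad d_{pq}(Y)=c_{pq}(Y)e^{k\sigma(S_{pq}Y-Y)},\qquad\Psi_{ii'}(x,x')=\ell(Y_0)+\sum\nolimits'd_{pq}(Y_0).
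\]
On bounded sets $|S_{pq}Y-Y|\leq C(p+q)/k$. Hence the $C^1$-norms $\|d_{pq}\|$ on a fixed ball satisfy $\sum'C^{p+q}\|d_{pq}\|\to0$. For the same reason, $\Psi_{ii'}(x,x')-\langle x,x'\rangle$ tends to zero together with its Lipschitz constant. We claim that
\begin{equation}\label{orth}
x\in E_i,\quad x'\in E_{i'},\quad\Psi_{ii'}(x,x')=0\qquad\Longrightarrow\qquad TX(x,x')=o\bigl(|U(x)||U(x')|\bigr).
\end{equation}

Let $\tilde X$ and $\tilde A$ be $TX$ and $\mathcal A$ divided by $|U(x)||U(x')|e^{k\sigma(Y-Y_0)}$. Then $|\tilde A|\leq e^{C_1k}$ on a fixed ball about $0$ which contains all the points considered below. Because $\Psi_{ii'}(x,x')=0$, equation \eqref{transformed} reads
\begin{equation}\label{divide}
\tilde X=(\ell-\ell(Y_0))\tilde A+\mathcal E,\qquad\mathcal E=\sum\nolimits'\bigl(d_{pq}\,\tilde A\circ S_{pq}-d_{pq}(Y_0)\tilde A\bigr).
\end{equation}
Since $|d\ell(Y_0)|\geq c$, there are uniformly bi-Lipschitz holomorphic coordinates $\eta$, centred at $Y_0$, with $\eta_1=\ell-\ell(Y_0)$. We use them on a fixed polydisc $\|\eta\|_\infty\leq3t_0$, small enough for \eqref{linear} to hold there. Put
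\[
r(\eta)=\max(\|\eta\|_\infty,k^{-1/2}),\qquad\Omega(\eta)=e^{L_1kr(\eta)^2}.
\]
Here the constant $L_1$ is chosen so large that $L_1t_0^2>C_1$ and $|\tilde X|\leq C\Omega$, which is possible by \eqref{parab} and \eqref{linear}. Let $\Theta\geq1$ be the least constant with $|\tilde A|\leq\Theta\Omega$ on the polydisc. We show that
\begin{equation}\label{error}
|\mathcal E(\eta)|\leq o(1)\,r(\eta)\,\Theta\,\Omega(\eta),\qquad\|\eta\|_\infty\leq t_0.
\end{equation}

Let $Y$ have coordinates $\eta$ and write $r=r(\eta)$. Suppose first that $p+q\leq c_1k$, with $c_1$ small. The points within distance $1/(kr)$ of the segment from $Y$ to $S_{pq}Y$ lie in the polydisc. At these points $\Omega\leq e^{C(p+q)}\Omega(\eta)$, because $kr^2\geq1$. By Cauchy's estimate,
\[
|\tilde A(S_{pq}Y)-\tilde A(Y)|\leq\frac{C(p+q)}k\cdot kr\cdot e^{C(p+q)}\Theta\Omega(\eta).
\]
Also $|d_{pq}(Y)-d_{pq}(Y_0)|\leq C\|d_{pq}\|r$. So the corresponding term of $\mathcal E$ is at most $C^{p+q}\|d_{pq}\|r\Theta\Omega(\eta)$. If $p+q>c_1k$, the same bound follows from $|\tilde A|\leq e^{C_1k}\leq C^{p+q}k^{-1/2}$. Summation gives \eqref{error}.

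Suppose that $\Theta>1$, and let $|\tilde A|=\Theta\Omega$ at $\eta$. Then $\|\eta\|_\infty<t_0$ by the choice of $L_1$. Keep $\eta_2,\dots,\eta_{2\nu}$ fixed and let the first coordinate run through the disc of radius $r(\eta)$. On the boundary circle $\Omega$ has the constant value $\Omega(\eta)$. By the maximum principle we may therefore assume that $|\eta_1|=r(\eta)$. Now \eqref{divide} and \eqref{error} give $r\Theta\leq C+o(1)r\Theta$. Thus $\Theta\leq C\sqrt k$ in all cases. At $\eta=0$ we find
\[
|\tilde X(Y_0)|=|\mathcal E(Y_0)|\leq o(1)k^{-1/2}\Theta e^{L_1}=o(1),
\]
which is \eqref{orth}.

\medskip\noindent\emph{Step 6. Conclusion.}
We look for points $x_i=\lambda_i(e_i+\tau\zeta_i)\in E_i$ with $\Psi_{ii'}(x_i,x_{i'})=0$ for all $i<i'$. With $\zeta_{il}=\langle\zeta_i,e_l\rangle$ these equations are
\[
\zeta_{ii'}+\overline{\zeta_{i'i}}+\tau\langle\zeta_i,\zeta_{i'}\rangle+o(1)=0,\qquad i<i',
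\]
where $o(1)$ is small in the Lipschitz norm. Let the variables $\zeta_{il}$, $l\geq i$, range freely over the polydisc of radius $1/(4\nu)$. By the contraction principle there is a solution $\zeta_{i'i}=-\overline{\zeta_{ii'}}+f_{i'i}$, where the functions $f_{i'i}$ of the free variables have Lipschitz norm $O(\tau)+o(1)$.

Fix $i$ and freeze all free variables except $\zeta_{li}$, $l<i$, and $\zeta_{il}$, $l\geq i$. As a function of these $\nu$ variables, $\zeta_i$ is an isometry plus a map with Lipschitz constant at most $1/2$. By Fubini's theorem, the set of free variables for which $x_i\notin E_i$ has relative measure at most $C(\nu)\eps_0$. We take $\eps_0$ with $\nu C(\nu)\eps_0<1$. Then the required points exist.

By \eqref{linear} and \eqref{orth}, the unit vectors $v_i=U(x_i)/|U(x_i)|$ satisfy $\pi v_i\to0$ and $h(v_i,v_{i'})\to0$ for $i<i'$. This contradicts Lemma \ref{count}.
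\end{proof}

\section{Ultradifferentiable regularity of CR mappings}\label{sec:CR}
We use the standard notions of CR geometry from \cite{BER}. The following definition goes back to Lamel \cite{La1}.

\begin{Def}
Let $H:M\to M'$ be a smooth CR mapping, $L_1,\dots,L_{N-1}$ a basis of the CR vector fields of the hypersurface $M$ near $p_0$, and $\rho'_1,\dots,\rho'_{d'}$ defining functions of $M'$ near $H(p_0)$. The \emph{degeneracy space} $K\subseteq T^c_{H(p_0)}M'$ of $H$ at $p_0$ is the common kernel of the covectors
\[
L^\beta\frac{\partial\rho'_l}{\partial Z'}(H,\bar H)(p_0),\qquad\beta\in\mathbb N_0^{N-1},\ 1\leq l\leq d'.
\]
\end{Def}

By a scalar Levi form of $M'$ we mean the complex Hessian of a real linear combination of the $\rho'_l$, restricted to $T^cM'$.

If $\rho$ is a defining function of a hypersurface $M$ and $p\in M$, we write $\rho_p(Z,\bar W)$ for the complexified Taylor series of $\rho$, with the origin moved to $p$. The \emph{formal Segre variety} $Q_p$ is given by $\rho_p(Z,0)=0$. The Taylor series at $p$ of a smooth CR function $f$ is the restriction of a formal holomorphic series $f_p(Z)$, see \cite[\S1.7]{BER}.

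Theorem \ref{formal} will bound $H_p$ on $Q_p$. The next result converts such bounds into bounds for the transversal derivatives. This is the point at which $\M$ gets squared.

\begin{Prop}\label{normal}
Let $\rho=-\imag w+|z|^2+O(|z|^3+|z||w|+|w|^2)$ be real-valued and of class $\{\M\}$ near $0\in\C^2$. Let $f$ be holomorphic on $\{\rho<0\}$ and smooth up to the boundary. Suppose that the series $f_p|_{Q_p}$, $\rho(p)=0$, written as series in the first coordinate, are $\M$-bounded. Then
\[
|\partial_w^kf(0)|\leq C^{k+1}k!\,m_k^2,\qquad k\geq1.
\]
The constant depends only on $\M$, the size of the neighbourhood, and the bounds for $\rho$ and for the series $f_p|_{Q_p}$.
\end{Prop}
\begin{proof}
Put $\phi(w)=f(0,w)$. We first show that for some $c>0$ and all $j\geq1$
\begin{equation}\label{beyond}
|\phi^{(j)}(iy)|\leq Cj!\,(3y/2)^{-j},\qquad 0<y\leq c^2\mu_j^{-2}.
\end{equation}
Write $y=r^2$. Since $r^{-2}\rho(rt,ir^2)=|t|^2-1+O(r)$ in $C^2(\{|t|\leq2\})$, the zero set $\Gamma$ of this function is $C^1$-close to the unit circle. For $t\in\Gamma$ let $p=(rt,ir^2)$, and let $\zeta=\zeta(\omega,t)$ be the formal series in $\omega$ such that $(r\zeta,r^2\omega)$ parametrizes $Q_p$. Then, as formal series in $\omega$,
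\begin{equation}\label{Cauchy}
\sum_n\phi^{(n)}(ir^2)\frac{(r^2\omega)^n}{n!}=\frac1{2\pi i}\int_\Gamma f_p(r\zeta,r^2\omega)\,\frac{d_t(t+\zeta)}{t+\zeta}.
\end{equation}
Indeed, with $\zeta$ replaced by $0$ this is Cauchy's formula for the functions $\partial_w^nf(\cdot,ir^2)$. The difference of the two integrands is exact: with $g=rf/z$ it is the $t$-differential of the formal primitive $\int_0^\zeta g_p(r\zeta',r^2\omega)\,d\zeta'$.

Let $P_t(\zeta,\omega)$ be the part of degree at most $j$ of $r^{-2}\rho_p((r\zeta,r^2\omega),0)$. We have $m_n\leq C^n\mu_j^{n-2}$ for $2\leq n\leq j+1$, and $r\mu_j\leq c$. Together with the form of $\rho$ this gives
\[
P_t(\zeta,\omega)=\bar t\zeta+\tfrac i2\omega+O(c),\qquad|\zeta|,|\omega|\leq2,
\]
and the error term remains $O(c)$ after one differentiation along $\Gamma$. For small $c$, the series $\zeta(\omega,t)$ therefore agrees up to order $j$ with a function $-i\omega/(2\bar t)+O(c)$ which is holomorphic on $|\omega|\leq3/2$ and has bounded derivative along $\Gamma$. For this function $|t+\zeta|\geq1/5$.

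The coefficient of degree $n\leq j$ of $f_p|_{Q_p}$ is at most $C(C\mu_j)^n$, so its $j$-jet is bounded at the points $r\zeta$. Hence the integrand in \eqref{Cauchy} agrees up to order $j$ with a bounded holomorphic function on $|\omega|\leq3/2$. Cauchy's inequality gives \eqref{beyond}.

The radius $3y/2$ in \eqref{beyond} exceeds the distance from $iy$ to the boundary, and we use this to reach $0$. Fix $k\geq1$. For $J\geq k$ put $y_J=c^2\mu_{J+1}^{-2}$ and
\[
T_J(y)=\sum_{j=k}^J\phi^{(j)}(iy)\frac{(-iy)^{j-k}}{(j-k)!},\qquad\text{so that}\qquad T_J'(y)=i\phi^{(J+1)}(iy)\frac{(-iy)^{J-k}}{(J-k)!}.
\]
The disc of radius $y$ about $iy$ lies in $\{\rho(0,\cdot)<0\}$, so Cauchy's inequality gives $|T_J'|\leq\sup|\phi^{(k+1)}|$. Hence $T_J(y_J)\to T_J(0)=\phi^{(k)}(0)$ as $J\to\infty$.

By \eqref{beyond}, $|T_k(y_k)|\leq Ck!\,y_k^{-k}$. Integrating $T_J'$ over $[y_{J+1},y_J]$ and adding the term $j=J+1$, we also get
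\[
|T_{J+1}(y_{J+1})-T_J(y_J)|\leq C(J+1)^{k+1}(2/3)^Jy_{J+1}^{-k}.
\]
Since $\mu_{J+2}\leq C\mu_k(J/k)^\theta$, it follows that
\[
|\phi^{(k)}(0)|\leq C^{k+1}\mu_k^{2k}\Bigl(k!+\sum_{J\geq k}J^{k+1}(J/k)^{2\theta k}(2/3)^J\Bigr)\leq C^{k+1}k!\,\mu_k^{2k}\leq C^{k+1}k!\,m_k^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{General}]
Let $\nu=\dim K+1$. Choose the sign of the defining function $\rho$ of $M$ so that its Levi form is positive definite on a $\nu$-dimensional subspace $E_0\subseteq T^c_{p_0}M$. Choose the defining functions of $M'$ so that the complex Hessian of $\rho'_1$ is positive definite on $K$. By Lewy's theorem $H$ extends holomorphically to the side $\{\rho<0\}$ near $p_0$, and the extension is smooth up to $M$, see \cite[Chapter VII]{BER}.

Fix a vector $v_0\notin T^c_{p_0}M$. In what follows $p\in M$ is close to $p_0$, $v$ is close to $v_0$, and $\Pi_v=E_0\oplus\C v$. All bounds are uniform in $p$ and $v$. We move $p$ and $H(p)$ to the origin and omit the subscripts on the Taylor series. Since $H(M)\subseteq M'$, there are formal series $A_l$ with
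\begin{equation}\label{mapping}
\rho'_l\bigl(H(Z),\overline{H(W)}\bigr)=A_l(Z,\bar W)\rho(Z,\bar W).
\end{equation}

Parametrize $Q_p\cap\Pi_v$ by a formal graph $Z(a)$ over $T^c_pM\cap\Pi_v$, with linear coordinates $a\in\C^\nu$ in which the Levi form is $\langle a,b\rangle$. Put
\[
F(a)=H(Z(a)),\qquad\psi(a,b)=\rho\bigl(Z(a),\overline{Z(b)}\bigr),\qquad\psi'(x,y)=\rho'_1(x,\bar y)-\rho'_1(x,0)-\rho'_1(0,\bar y).
\]
By Lemma \ref{bounded} the series $Z(a)$, $\psi$ and $\psi'$ are $\M$-bounded. Neither $\psi$ nor $\psi'$ contains pure terms. Setting $W=0$ in \eqref{mapping} gives $\rho'_1(F(a),0)=0$, so the first equation in \eqref{eqs} holds.

For the second equation assume that $\rho_{\bar Z_N}(p_0)\neq0$. The formal vector fields
\[
\mathcal L_j=\partial_{\bar W_j}-\frac{\rho_{\bar W_j}}{\rho_{\bar W_N}}(Z,\bar W)\,\partial_{\bar W_N},\qquad j<N,
\]
annihilate $\rho$ and complexify a basis $L_j$ of the CR vector fields. Put
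\[
\Phi_{l,\beta}(Z,Z')=\mathcal L^\beta\bigl[\rho'_l\bigl(Z',\overline{H(W)}\bigr)\bigr]\big|_{W=0}.
\]
For fixed $\beta$ these series involve only finitely many derivatives of $H$ at $p$, so they are $\M$-bounded. By \eqref{mapping} we have $\Phi_{l,\beta}(Z(a),F(a))=0$. The $Z'$-gradient of $\Phi_{l,\beta}$ at the origin is $L^\beta\rho'_{l,Z'}(H,\bar H)(p)$.

Select $N'-\dim K$ pairs $(l,\beta)$ whose gradients at $p_0$ have common kernel $K$. At nearby points $p$ these gradients are uniformly independent. Their common kernel $K_p$ is close to $K$ and has the same dimension, so $h=\psi'_{11}$ is uniformly positive on $K_p$. Let $\pi$ be the projection onto $K_p^\perp$. Multiplying the selected equations by a bounded matrix and subtracting their linear part, we get $\pi(F-F_1)=\Xi(a,F)$, where $\Xi$ is $\M$-bounded and vanishes to second order.

We have obtained a system whose bound is independent of $p$ and $v$. By Theorem \ref{formal}, the restrictions of $H_p$ to $Q_p\cap\Pi_v$ are $\M$-bounded.

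Now choose $e\in T^c_pM\cap\Pi_v$ of Levi length one and $v'\in\C v$ with $\partial\rho(p)v'=i/2$. For a suitable bounded $q\in\C$, the pullback of $\rho$ by
\[
(z,w)\longmapsto p+ze+(w+qz^2)v'
\]
has the form required in Proposition \ref{normal}. At each nearby boundary point $p'$, the formal Segre curve of this slice is an $\M$-bounded curve in $Q_{p'}\cap\Pi_v$. By Lemma \ref{bounded} the proposition applies to the components of $H$, and it gives
\[
|\partial_v^kH(p)|\leq C^{k+1}k!\,m_k^2.
\]
Thus the homogeneous part of degree $k$ of $H_p$ is bounded by $C^{k+1}m_k^2$ on a fixed ball about $v_0$. Its coefficients then satisfy a bound of the same form, so the series $H_p$ are $\M^2$-bounded. Composing them with a parametrization of $M$ of class $\{\M\}$, we conclude from Lemma \ref{bounded} that $H$ is of class $\{\M^2\}$ near $p_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
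Let $p_0\in M$. We may assume that $H$ is not constant near $p_0$. Choose strictly plurisubharmonic defining functions $\rho$ and $\rho'$, and extend $H$ to the side $\{\rho<0\}$. The function $\rho'\circ H$ is plurisubharmonic and vanishes on $M$. It is nonpositive near $p_0$, since this side is filled by analytic discs attached to $M$. It is negative there, since otherwise it would vanish identically and $H$ would be constant.

By the Hopf lemma $\rho'\circ H=\alpha\rho$ with $\alpha(p_0)>0$. Hence $H$ pulls back $\partial\rho'$ and the Levi form of $M'$ to positive multiples of $\partial\rho$ and the Levi form of $M$. It follows that the $N$ covectors $\rho'_{Z'}$ and $L_j\rho'_{Z'}$ are linearly independent at $p_0$. So $\dim K\leq N'-N\leq N-2$, while the Levi form of $M$ has $N-1$ positive eigenvalues. Theorem \ref{General} applies.
\end{proof}

Applying the maximum principle to the derivatives of $H$, we obtain a global statement.

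\begin{Cor}
Let $D\subseteq\C^N$ and $D'\subseteq\C^{N'}$, $N<N'\leq2N-2$, be bounded strictly pseudoconvex domains whose boundaries are of Gevrey order $s>1$. Every proper holomorphic mapping $D\to D'$ which is smooth up to the boundary is of Gevrey order $2s-1$ on $\overline D$.
\end{Cor}

\section{Examples with loss of regularity}
Both parts of Theorem \ref{Sharp} rest on the same construction.

\begin{Lem}\label{graph}
Let $\M$ be regular and non-quasianalytic and let $g:S\to\C^{N'-N}$ be a smooth CR mapping. Suppose that $|g-G|^2=\Phi$ on $S$, where $G$ and $\Phi$ are of class $\{\M\}$. Then for small $\eps>0$ the CR embedding $H(Z)=(Z,\eps g(Z))$ maps $S$ into a compact strictly convex hypersurface of class $\{\M\}$.
\end{Lem}
\begin{proof}
Extend $G$ and $\Phi$ to compactly supported functions of class $\{\M\}$ on $\C^N$, by radial projection and a cutoff function. Put
\[
\rho'(Z,\zeta)=|Z|^2+|\zeta-\eps G(Z)|^2-\eps^2\Phi(Z)-1.
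\]
Then $\rho'\circ H=0$ on $S$. For small $\eps$ the set $\{\rho'\leq0\}$ lies in the ball of radius $2$, and there $\rho'$ is $C^2$-close to $|Z|^2+|\zeta|^2-1$.
\end{proof}

We apply the lemma to sums $g=\sum g_j$. If the $\chi_j$ are real cutoff functions with disjoint supports on $S$, then $|g-G|^2=\Phi$ holds with
\begin{equation}\label{GPhi}
G=\sum(1-\chi_j)g_j,\qquad\Phi=\sum\chi_j^2|g_j|^2.
\end{equation}
So each $g_j$ has to be controlled away from one place, and at that place only its modulus matters. Since zero components can be added to $g$, it suffices to treat $N'=N+1$ in part (1) and $N'=2N$ in part (2). Let $p_j=(\cos\frac1j,\sin\frac1j,0,\dots,0)$, $j\geq1$. Below $k=|\alpha|$, and all derivatives are estimated at points of $S$.

\begin{proof}[Proof of Theorem \ref{Sharp} (1)]
Put
\[
d_j=2^j,\qquad c_j=\inf_{l\geq0}l!\,m_l^2d_j^{-l},\qquad g_j=c_j\langle Z,p_j\rangle^{d_j}.
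\]
The $c_j$ decay faster than any power of $d_j$, so $g=\sum g_j$ is a smooth CR function. More precisely, \eqref{basic} gives $c_j\leq C\exp(-2^{j/C})$. Since $x^k\leq k!^{\gamma/2}\exp(\frac\gamma2x^{2/\gamma})$ for $x>0$, we obtain
\begin{equation}\label{absorb}
c_jj^{4k}\leq C2^{-j}k!^{\gamma/2}.
\end{equation}

Let $s_j(Z)=|Z-\langle Z,p_j\rangle p_j|^2$, which equals $1-|\langle Z,p_j\rangle|^2$ on $S$. Let $\chi$ be of Gevrey order $1+\gamma/2$, equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$, and put $\chi_j=\chi(100j^4s_j)$. These functions have disjoint supports on $S$, and $|\partial^\alpha\chi_j|\leq C(Cj^4)^kk!^{1+\gamma/2}$.

On the support of $1-\chi_j$ we have $|\langle Z,p_j\rangle|\leq1-1/(400j^4)$, so $|\partial^\alpha g_j|\leq c_j(400j^4)^kk!$ by Cauchy's inequality. By \eqref{absorb} and \eqref{basic}, the derivatives of $(1-\chi_j)g_j$ and of $c_j\chi_j^2$ are bounded by $2^{-j}C^{k+1}k!\,m_k$. In particular $G$ is of class $\{\M\}$.

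On $S$ we have $\chi_j^2|g_j|^2=c_j\chi_j^2\cdot c_j(1-s_j)^{d_j}$. In suitable real coordinates $s_j=x\cdot x$, where $x\in\R^{2N-2}$ and $|x|\leq1$ on $S$. For complex $\zeta$,
\[
|1-(x+\zeta)\cdot(x+\zeta)|\leq1-|x|^2+2|x||\zeta|+|\zeta|^2\leq1+2|\zeta|^2.
\]
Cauchy's inequality with $|\zeta|^2=k/d_j$ gives $|\partial^\alpha(1-s_j)^{d_j}|\leq C^kk!^{1/2}d_j^{k/2}$. Taking $l=\lfloor k/2\rfloor$ and $l=\lceil k/2\rceil$ in the definition of $c_j$ shows that $c_j^2d_j^k\leq k!\,m_k^2$. Hence the derivatives of $c_j(1-s_j)^{d_j}$ are bounded by $C^kk!\,m_k$, and $\Phi$ is of class $\{\M\}$. Lemma \ref{graph} provides $M'$ and $H$.

Suppose that $H$ is of class $\{\NN\}$. The function $t\mapsto g(e^{it}p_j)$ has the Fourier coefficient $c_j$ at the frequency $d_j$, so $c_jd_j^k\leq C^{k+1}k!\,n_k$ for all $j$ and $k$. Given $k\geq2$, put $x=k\mu_k^2$ and choose $j$ with $x/2\leq d_j\leq x$. The sequence $l!\,m_l^2x^{-l}$ is smallest at $l=k$. Therefore $c_jd_j^k\geq2^{-k}k!\,m_k^2$, and $\M^2\preccurlyeq\NN$ follows.
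\end{proof}

In the second example we use automorphisms of the ball. They have constant modulus on $S$ and arbitrarily large derivatives, but they require $N$ additional components.

\begin{proof}[Proof of Theorem \ref{Sharp} (2)]
For $1/2\leq t<1$ let
\[
\varphi_{j,t}(Z)=\frac{(t-\langle Z,p_j\rangle)p_j-\sqrt{1-t^2}\,(Z-\langle Z,p_j\rangle p_j)}{1-t\langle Z,p_j\rangle}
\]
be the automorphism of the ball which exchanges $0$ and $tp_j$. Since $\M$ is non-quasianalytic, there are cutoff functions $\chi_j$ with disjoint supports such that $\chi_j=1$ near $p_j$ and $|\partial^\alpha\chi_j|\leq C_jk!\,m_k$, see \cite[Theorem 1.3.5]{Ho}.

The maps $\varphi_{j,t}$ are holomorphic and bounded, uniformly in $t$, on a fixed neighbourhood of $S\cap\operatorname{supp}(1-\chi_j)$. Since $m_k^{1/k}\to\infty$, their derivatives on that set are bounded by $C_jk!\,m_k$. Moreover $|\varphi_{j,t}|=1$ on $S$, and the $C^j$-norm of $\varphi_{j,t}$ on the closed ball is at most $C_j(1-t)^{-j-1}$. Put
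\[
g_j=\eps_j(1-t_j)^{j+1}\varphi_{j,t_j}.
\]
If the $\eps_j>0$ decrease fast enough, then for every choice of the $t_j$ the sum $g=\sum g_j$ is a smooth CR mapping and the functions \eqref{GPhi} are of class $\{\M\}$. Lemma \ref{graph} provides $M'$ and $H$.

On the circle $z\mapsto zp_j$, $|z|=1$, we have $\langle\varphi_{j,t},p_j\rangle=(t-z)/(1-tz)$. For $k=j+2$, the $k$-th $z$-derivative of $\langle g_j,p_j\rangle$ at $z=1$ therefore has modulus at least $\eps_j2^{-k}k!/(1-t_j)$. Choose $t_j$ so that this exceeds $j^kk!\,(m_k+n_k)$.

Near $p_j$ we have $g_j=g-G$ on $S$. If $g$ were of class $\{\NN\}$ near $(1,0,\dots,0)$, the same derivative would be at most $C^{k+1}k!\,(m_k+n_k)$ for all large $j$, which is a contradiction.
\end{proof}

\end{document}
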